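# The Sample Complexity of $M$-ary Hypothesis Testing up to a Doubly Logarithmic Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sample complexity of testing between two distributions is known up to universal constants. For $M$ distributions, the best general upper and lower bounds are a factor $\log M$ apart, and narrowing this gap is an open problem. We give a single-letter formula that is accurate to within $O(\log\log M)$ on every instance. Each hypothesis may be an arbitrary convex set of distributions and may have its own error probability. We also prove that no formula depending stably on Shannon or Rényi information is more accurate. The technical ingredients are: (i) the tuned Hellinger-$\lambda$ affinity of Kazemi, Pensia and Jog [KPJ25], with the order now chosen separately for each hypothesis and each list size; (ii) a reweighting rule that shortens a list of candidates at the rate this affinity permits; and (iii) a hard instance built from polynomials over finite fields.

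## 1 Introduction

In $M$-ary hypothesis testing, a statistician sees i.i.d. samples from one of $M$ known distributions $P_1,\dots,P_M$ and must say which one, with error probability at most $\delta$. The problem underlies channel decoding and many minimax lower bounds. The following is known about the number of samples $n^*$ that it requires.

- *Two hypotheses:* A formula for $n^*$, tight up to constants even for unequal error probabilities, was found in [PJL24]. A short proof, based on one carefully chosen Hellinger-$\lambda$ affinity, was given in [KPJ25].
- *Vanishing error:* For fixed hypotheses and $\delta\to0$, the closest pair determines the error exponent [LJ97].
- *General bounds:* If $D_{\min}$ is the smallest pairwise Rényi divergence of order $1/2$, then
$$\frac{\log(1/\delta)}{D_{\min}}\ \lesssim\ n^*\ \lesssim\ 1+\frac{\log(M/\delta)}{D_{\min}}.\tag{1}$$

Cheng et al. [CDL+25] prove bounds of the form (1) for quantum states and leave their improvement open. The factor $\log M$ is already present for classical distributions, which are the subject of this paper.

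**Pairwise divergences are not enough.** Consider two families. In the first, a sample from $P_\theta$ equals $\theta$ with probability $1/2$ and is erased otherwise. In the second, $P_\theta$ is uniform on $\{x\in\{0,1\}^M:x_\theta=1\}$. The two families have identical pairwise $f$-divergences. At $\delta=1/16$, the first needs at most four samples and the second needs $\Theta(\log M)$. A better formula must therefore examine many hypotheses at once.

We work with convex hypotheses, which include simple ones and the contamination neighbourhoods of robust statistics.

**Definition 1 ($M$-ary hypothesis testing).** Let $\mathcal P_1,\dots,\mathcal P_M$, with $M\ge2$, be nonempty compact convex sets of distributions on a finite set $\mathcal X$. Let $\delta_1,\dots,\delta_M\in(0,1/16]$. Under hypothesis $\theta$, the samples are i.i.d. from an arbitrary member of $\mathcal P_\theta$. Tests may be randomised.

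1. (Identification) $n^*$ is the least $n\ge1$ for which some $n$-sample test outputs $\theta$ with probability at least $1-\delta_\theta$ under each hypothesis $\theta$.
2. (List shortening) $n^*_{\rm list}$ is the least $n\ge 1$ with the following property. For every $S\subseteq[M]$ with $|S|\ge2$, some $n$-sample test outputs at most $\sqrt{|S|}$ elements of $S$, and under each hypothesis $\theta\in S$ these include $\theta$ with probability at least $1-\delta_\theta$.

A hypothesis is *simple* if $\mathcal P_\theta=\{P_\theta\}$. None of our bounds depends on $|\mathcal X|$.

**Question 1.** Is there a formula, involving only the distributions of a single sample, that determines $n^*$ on every instance to within a factor much smaller than $\log M$?

Theorem 1 gives such a formula, with a factor $O(\log\log M)$. Since a constant factor is possible when $M=2$, this raises a second question.

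**Question 2.** Can a formula built from divergences and mutual informations determine $n^*$ up to a constant factor? If not, what is the best possible factor?

Theorem 3 shows that, for formulas that are stable in a sense defined below, the factor in Theorem 1 is the best possible.

### 1.1 Preliminaries

**Definition 2 (Affinity and Rényi divergence).** For $\lambda\in(0,1)$ and $\bar\lambda=1-\lambda$, let
$$\beta_\lambda(P,Q)=\sum_xP(x)^\lambda Q(x)^{\bar\lambda},\qquad D_\lambda(P\|Q)=\frac1{\bar\lambda}\log\frac1{\beta_\lambda(P,Q)}.$$
When an argument is a set, $\beta_\lambda$ is maximised over it and $D_\lambda$ is minimised. For simple hypotheses, the *Rényi radius* of $S\subseteq[M]$ is $R_\lambda(S)=\min_Q\max_{\theta\in S}D_\lambda(P_\theta\|Q)$.

**Fact 1.** The affinity $\beta_\lambda$ is continuous and jointly concave. It is multiplicative over product distributions, and it does not decrease when both arguments pass through the same channel. In particular, $Q\mapsto\beta_\lambda(\mathcal P,Q)$ is concave for convex $\mathcal P$.

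**Fact 2 (Shearer's inequality [CGFS86]).** If every coordinate of a discrete random vector $Z$ lies in at least $d$ of the index sets $J_1,\dots,J_k$, then $d\,H(Z)\le\sum_iH(Z_{J_i})$.

The next definition is the binary formula of [KPJ25], written in terms of the two error probabilities.

**Definition 3 (Tuned order).** For $\alpha,\gamma\in(0,1/16]$, set
$$\lambda=\lambda(\alpha,\gamma)=\frac{\log(1/\gamma)}{\log(1/\alpha)+\log(1/\gamma)},\qquad m=\lambda\log\frac1\alpha=\bar\lambda\log\frac1\gamma,$$
$$\nu(\mathcal P,\mathcal Q;\alpha,\gamma)=\frac{m}{\log(1/\beta_\lambda(\mathcal P,\mathcal Q))}=\frac{\log(1/\gamma)}{D_\lambda(\mathcal P\|\mathcal Q)}\in[0,\infty].$$
Note that $m\ge\log4$.

**Notation.** Logarithms are natural unless a base is shown. The symbols $\lesssim$ and $\gtrsim$ hide universal constants.

### 1.2 Main Results

Our formula is
$$N=\max\Big\{1,\ \ \max_{i\ne j}\nu(\mathcal P_i,\mathcal P_j;\delta_i,\delta_j),\ \ \max_{|S|\ge16}\ \max_Q\ \min_{\theta\in S}\nu\big(\mathcal P_\theta,Q;\delta_\theta,\tfrac1{|S|}\big)\Big\}.\tag{2}$$
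Here $S$ ranges over subsets of $[M]$, and $Q$ ranges over all distributions on $\mathcal X$. The last term is large when many hypotheses are hard to tell apart from one reference distribution.

**Theorem 1 (Sample complexity of $M$-ary hypothesis testing).** Let $\delta=\max_\theta\delta_\theta$ and
$$r=r(M,\delta)=\Big\lceil\log_2\Big(1+\frac{\log M}{\log(1/\delta)}\Big)\Big\rceil.$$
Then
$$\tfrac12N\le n^*\le17\,rN.$$
The upper bound also holds for dependent samples, provided that under hypothesis $\theta$ the conditional law of each sample given the past lies in $\mathcal P_\theta$.

Thus the gap in (1) is replaced by its logarithm. For simple hypotheses with a common error probability $\delta$, the formula reads
$$N=\max\Big\{1,\ \frac{\log(1/\delta)}{D_{\min}},\ \max_{|S|\ge16}\frac{\log|S|}{R_{\lambda_S}(S)}\Big\},\qquad\lambda_S=\frac{\log|S|}{\log(|S|/\delta)}.\tag{3}$$
The choice of order matters. With order $1/2$, the last term would be of order $\log M$ for the erasure family above, so it would not be a lower bound. With order $1$, it would not depend on $\delta$.

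The formula also characterises list shortening up to universal constants.

**Theorem 2 (Sample complexity of list shortening).** $\ \tfrac15N\le n^*_{\rm list}\le7N$.

To address Question 2, define the *information profile* of a family of simple hypotheses as follows. For every $k\ge1$, it records these quantities for the product distributions $P_\theta^{\otimes k}$:

- all pairwise Rényi divergences, of every order in $(0,1)$;
- the Rényi radii of all subsets, of every order in $(0,1)$;
- the mutual information $I(\Theta;X_1,\dots,X_k)$, for every prior on $\Theta$.

Call a formula $\Phi$ *stable* if, for each $\delta$, it changes by at most a universal constant factor between families whose profiles agree entrywise within a factor $14$. The bounds in (1) and the formula (3) are stable.

**Theorem 3 (The doubly logarithmic factor is optimal).** For every $\delta\in(0,1/16]$ and every integer $d\ge2$, there are two families $\mathsf A,\mathsf B$ of simple hypotheses, on a common index set of size at most $\delta^{-2^{3d+1}}$, whose information profiles agree within a factor $14$. With all error probabilities equal to $\delta$,
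$$n^*(\mathsf B)=1,\qquad n^*(\mathsf A)>d.$$
Consequently, if a stable formula satisfies $\Phi\le n^*\le G\,\Phi$ on all families of at most $M$ hypotheses, then $G\gtrsim r(M,\delta)$.

We record three consequences of Theorem 1, proved in Appendix A.3. The first says that the two textbook lower bounds together always come within a factor $O(\log\log M)$ of the truth.

**Corollary 1 (Near-optimality of the methods of Le Cam and Fano).** Consider $M\ge16$ simple hypotheses and $\delta=1/16$. Let $I(S)=I(\Theta;X_1)$ for $\Theta$ uniform on $S$, and let
$$F=\max\Big\{1,\ \frac1{D_{\min}},\ \max_{|S|\ge16}\frac{\log|S|}{I(S)}\Big\}.$$
Then $F\lesssim n^*\lesssim F\log\log M$.

**Corollary 2 (Nearly least favourable distributions).** For any convex hypotheses there are $P_\theta\in\mathcal P_\theta$ such that
$$n^*(\mathcal P_1,\dots,\mathcal P_M)\le34\,r\,n^*(P_1,\dots,P_M).$$

**Corollary 3 (Arbitrary priors).** Let $n^*(\pi,\epsilon)$ be the sample complexity for Bayes error $\epsilon\in(0,1)$ under the prior $\pi$. Let $N(\pi,\epsilon)$ be the infimum of (2) over nonempty subfamilies $U\subseteq[M]$ and errors $\delta_\theta\in(0,1/16]$ satisfying $\pi(U^c)+\sum_{\theta\in U}\pi_\theta\delta_\theta\le\epsilon$. Then
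$$n^*(\pi,\epsilon/17)\ge\tfrac12N(\pi,\epsilon),\qquad n^*(\pi,\epsilon)\le17\,r(M,\tfrac1{16})\,N(\pi,\epsilon).$$

## 2 Related Work

Our starting point is the observation of [KPJ25] that the Chernoff bound becomes tight, up to a constant factor in the sample size, once its order is matched to the two error probabilities. Nuradha and Wilde [NW25] carried this idea to pairs of quantum states and to channel discrimination; their bounds for $M$ hypotheses retain the factor $\log M$. The recent finite-sample results in [VPJ26, BVE26] concern two hypotheses.

For many hypotheses, Le Cam [LeC73] and Birgé [Bir83] replace $\log M$ in (1) by a local Hellinger entropy. This is sharp in regular models, where Hellinger and Kullback–Leibler divergences are comparable, but it still loses $\log M$ on the erasure family. Goldenshluger, Juditsky and Nemirovski [GJN15] combine pairwise tests for convex hypotheses, also with a loss logarithmic in $M$. For two hypotheses, least favourable pairs go back to Huber and Strassen [HS73], and adaptively chosen samples were treated in [BHLP20]. We know of no earlier single-letter formula that is within $o(\log M)$ of $n^*$ on all instances.

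The lower bound in Theorem 1 is a sphere-packing, or meta-converse, argument [SGB67, PPV10], evaluated at the order of [KPJ25]. The meta-converse is exact if the reference may be any distribution on $\mathcal X^n$ [VTGM16], but it is then a multi-letter expression. What is new here is that product references lose only a factor $O(\log\log M)$.

The upper bound borrows several known devices. Averaging sequential predictors is the progressive mixture technique used by Yang and Barron [YB99]. For simple hypotheses and a common order, the distribution $Q$ in Lemma 2 is the Augustin mean, whose fixed-point property is classical [Aug78, Nak19]. Tests built from projections onto convex sets also appear in [GJN15, GHK24]. The passage from $\log M$ to $\log\log M$ parallels the passage from spectral to log-Sobolev bounds on mixing times [DS96]. Our hard instance was suggested by Green's hyperplane restriction theorem [Gre89], although the proof does not use that theorem.

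## 3 One-Shot Bounds and the Sample Complexity of $M$-ary Testing

### 3.1 Lower Bounds

We use the one-shot bound of [KPJ25] in the following prior-free form.

**Lemma 1 (One-shot bound).** Let $\phi:\mathcal X^n\to[0,1]$ satisfy $\mathbb E_{P^{\otimes n}}[1-\phi]\le\alpha$.

1. If $\mathbb E_{Q^{\otimes n}}[\phi]\le\gamma$, then $n\ge\frac12\nu(P,Q;\alpha,\gamma)$.
2. If $\mathbb E_{Q^{\otimes n}}[\phi]\le\sqrt\gamma$, then $n\ge\frac15\nu(P,Q;\alpha,\gamma)$.

*Proof.* Split the affinity of the product distributions using $1=(1-\phi)+\phi$, and apply Hölder's inequality to each part:
$$\beta_\lambda(P,Q)^n\le\big(\mathbb E_{P^{\otimes n}}[1-\phi]\big)^\lambda+\big(\mathbb E_{Q^{\otimes n}}[\phi]\big)^{\bar\lambda}.$$
Take the tuned order and recall that $m\ge\log4$. In the first case, the right side is at most $2e^{-m}\le e^{-m/2}$. In the second, it is at most $e^{-m}+e^{-m/2}\le\frac32e^{-m/2}\le e^{-m/5}$. Taking logarithms proves both claims. ∎

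*Proof of the lower bounds in Theorems 1 and 2.* Fix a valid $n$-sample identification test. It outputs $i$ with probability at least $1-\delta_i$ under hypothesis $i$, and with probability at most $\delta_j$ under hypothesis $j\neq i$. Lemma 1(1), applied to a pair that maximises the affinity, gives $n\ge\frac12\nu(\mathcal P_i,\mathcal P_j;\delta_i,\delta_j)$.

Now fix $S$ with $|S|\ge16$ and a distribution $Q$. On samples from $Q$, some $\theta\in S$ is output with probability at most $1/|S|$. For this $\theta$, Lemma 1(1) gives $n\ge\frac12\nu(\mathcal P_\theta,Q;\delta_\theta,1/|S|)$. Hence $n^*\ge N/2$.

For list shortening, the case $|S|=2$ is a binary test and yields the pairwise term as before. When $|S|\ge16$, the list has at most $\sqrt{|S|}$ elements. Under $Q$, some $\theta\in S$ is therefore listed with probability at most $|S|^{-1/2}$. Lemma 1(2) now gives $n^*_{\rm list}\ge N/5$. ∎

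### 3.2 Shortening a List of Hypotheses

For the upper bounds we assume that $N<\infty$ and that every member of every $\mathcal P_\theta$ has full support. Appendix A.1 shows that the second assumption loses no generality. About the samples, we use only that each has its conditional law in $\mathcal P_\theta$.

The next lemma provides a substitute for Bayes' rule in which every hypothesis has its own order.

**Lemma 2 (Reweighting rule).** Let $\mu$ be a strictly positive probability vector on $S\subseteq[M]$, and let $\lambda_\theta\in(0,1)$ for $\theta\in S$. There are a distribution $Q$ and functions $e_\theta:\mathcal X\to(0,\infty)$ such that, with $b_\theta=\beta_{\lambda_\theta}(\mathcal P_\theta,Q)$,
$$\sum_{\theta\in S}\mu(\theta)e_\theta(x)=1\quad\text{for all }x\in\mathcal X,\tag{4}$$
$$\mathbb E_P\big[e_\theta^{-\bar\lambda_\theta/\lambda_\theta}\big]\le b_\theta^{1/\lambda_\theta}\quad\text{for all }\theta\in S,\ P\in\mathcal P_\theta.\tag{5}$$

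*Proof.* Choose $Q$ and $P_\theta\in\mathcal P_\theta$ jointly to maximise
$$\sum_{\theta\in S}\frac{\mu(\theta)}{\bar\lambda_\theta}\log\beta_{\lambda_\theta}(P_\theta,Q).$$
A maximiser exists by continuity and compactness. Since $\mu(\theta)>0$, it satisfies $\beta_{\lambda_\theta}(P_\theta,Q)=b_\theta$. The distribution $Q$ has full support. Otherwise, moving mass $t$ to a point outside its support would add a term of order $t^{\bar\lambda_\theta}$ to each affinity while subtracting only $O(t)$. Define
$$e_\theta(x)=\frac1{b_\theta}\Big(\frac{P_\theta(x)}{Q(x)}\Big)^{\lambda_\theta}.$$

The partial derivative of the objective in $Q(x)$ equals $\sum_\theta\mu(\theta)e_\theta(x)$. At an interior maximiser on the simplex, this does not depend on $x$. Its mean under $Q$ is $1$, which proves (4).

For $P\in\mathcal P_\theta$, the segment from $P_\theta$ to $P$ lies in $\mathcal P_\theta$. The derivative of the affinity along this segment is nonpositive at $P_\theta$, that is,
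$$\mathbb E_P\big[(Q/P_\theta)^{\bar\lambda_\theta}\big]\le\mathbb E_{P_\theta}\big[(Q/P_\theta)^{\bar\lambda_\theta}\big]=b_\theta.$$
Multiplying by $b_\theta^{\bar\lambda_\theta/\lambda_\theta}$ proves (5). ∎

Identity (4) limits how much a weight can grow. Inequality (5) forces the weight of the true hypothesis to grow unless that hypothesis is close to $Q$. The tuned order balances the two effects.

**Proposition 1 (One round of shortening).** Let $K\ge16$ be an integer, and let $1\le|S|\le K^3$. There is a test using $n=\lfloor4N\rfloor+1\le5N$ samples that always outputs fewer than $K$ elements of $S$. Under each hypothesis $\theta\in S$, the output contains $\theta$ with probability at least $1-\delta_\theta$.

*Proof.* Set $\lambda_\theta=\lambda(\delta_\theta,1/K)$ and $m_\theta=\lambda_\theta\log(1/\delta_\theta)=\bar\lambda_\theta\log K$. Let $\mu_1$ be uniform on $S$. At time $t$, apply Lemma 2 to $\mu_t$ to obtain $Q_t$, $e_{t,\theta}$ and $b_{t,\theta}$. Then observe $X_t$ and put
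$$\mu_{t+1}(\theta)=\mu_t(\theta)\,e_{t,\theta}(X_t).$$
By (4), this is again a strictly positive probability vector. The test outputs
$$L=\Big\{\theta\in S:\ \sum_{t=1}^n\log\frac1{b_{t,\theta}}\le4m_\theta\Big\}.$$

*The true hypothesis is retained.* Under hypothesis $\theta$, conditioning successively and using (5) shows that
$$Z=\prod_{t=1}^ne_{t,\theta}(X_t)^{-\bar\lambda_\theta/\lambda_\theta}\,b_{t,\theta}^{-1/\lambda_\theta}$$
has expectation at most $1$. So $Z\le1/\delta_\theta$ with probability at least $1-\delta_\theta$. On every sample path,
$$\prod_{t=1}^ne_{t,\theta}(X_t)=\frac{\mu_{n+1}(\theta)}{\mu_1(\theta)}\le|S|\le K^3.$$
When $Z\le1/\delta_\theta$, it follows that
$$\sum_{t=1}^n\log\frac1{b_{t,\theta}}\le\lambda_\theta\log\frac1{\delta_\theta}+3\bar\lambda_\theta\log K=4m_\theta,$$
and so $\theta\in L$.

*The list is short.* Let $\bar Q=\frac1n\sum_tQ_t$. For $\theta\in L$, Fact 1 and the AM–GM inequality give
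$$\beta_{\lambda_\theta}(\mathcal P_\theta,\bar Q)\ge\frac1n\sum_tb_{t,\theta}\ge e^{-4m_\theta/n}.$$
Thus $\nu(\mathcal P_\theta,\bar Q;\delta_\theta,1/K)\ge n/4>N$ for every $\theta\in L$. If $L$ had a subset of size $K$, that subset and the reference $\bar Q$ would contradict (2). ∎

Short lists are handled by the classical tournament of pairwise tests [Bir83, GJN15]. Appendix A.2 proves the version we need.

**Lemma 3 (Tournament).** Let $L\subseteq[M]$ and $u\ge1$. With $\lceil2uN\rceil$ samples, one can identify the true hypothesis $\theta\in L$ with error probability at most $|L|\,\delta_\theta^u$.

*Proof of the upper bound in Theorem 2.* If $|S|\ge256$, apply Proposition 1 with $K=\lfloor\sqrt{|S|}\rfloor$, noting that $|S|<(K+1)^2\le K^3$. If $|S|<256$, apply Lemma 3 with $u=3$. This uses at most $7N$ samples and has error at most $256\,\delta_\theta^3\le\delta_\theta$. ∎

### 3.3 From Lists to a Single Hypothesis

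Applying Proposition 1 successively $r$ times would add up $r$ error probabilities. We avoid this by keeping lists of all sizes at once, so that a failed round only causes a delay.

*Proof of the upper bound in Theorem 1.* Put $K_0=2r\lceil1/\delta\rceil$ and $K_j=K_0^{2^j}$. Then $K_0\ge16$ and $K_r\ge\delta^{-2^r}\ge M$. Start with $L_r=[M]$ and $L_0=\dots=L_{r-1}=\emptyset$.

**Stage 1.** Perform $2r$ rounds, each with a fresh batch of $\lfloor4N\rfloor+1$ samples. In a round, take each nonempty $L_j$ with $j\ge1$, as it stood when the round began. Apply Proposition 1 to it with $K=K_{j-1}$, and add the output to $L_{j-1}$. All levels use the same batch, and nothing is ever removed from a list.

For $j<r$, the list $L_j$ gains fewer than $K_j$ elements per round. Hence $|L_j|\le2rK_j$ for all $j$ at all times. For $j\ge1$ this is at most $K_0K_{j-1}^2\le K_{j-1}^3$, so Proposition 1 applies.

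Let $\theta$ be the true hypothesis, and let its *level* be the least $j$ with $\theta\in L_j$. The level starts at $r$ and never increases. Call a round a *failure* if the level is positive and does not decrease in that round. Given the past, a round fails with probability at most $\delta_\theta$. If $\theta\notin L_0$ at the end, at least $r+1$ rounds have failed. Therefore
$$\mathbb P(\theta\notin L_0)\le\binom{2r}{r+1}\delta_\theta^{r+1}\le\delta_\theta(4\delta_\theta)^r\le\frac{\delta_\theta}4.$$

**Stage 2.** Apply Lemma 3 to $L_0$ on fresh samples, with $u=r+2$. We have $|L_0|\le2rK_0\le8r^2/\delta$. Given $\theta\in L_0$, the error probability is at most
$$\frac{8r^2}{\delta}\,\delta_\theta^{r+2}\le8r^2\,16^{-r}\,\delta_\theta\le\frac{\delta_\theta}2.$$

The total error is below $\delta_\theta$. The total number of samples is at most $10rN+\lceil2(r+2)N\rceil\le17rN$. ∎

**Remark 1.** Suppose that all errors equal $\delta$ and that $D_{\min}<\infty$. Put $\delta_*=e^{-ND_{\min}}\le\delta$. Every pair satisfies $\nu(\mathcal P_i,\mathcal P_j;\delta_*,\delta_*)\le N$, so we may use $\delta_*$ in place of $\delta$ in $r$, in $K_0$ and in Stage 2. This gives
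$$n^*\lesssim N\log\Big(2+\frac{\log M}{ND_{\min}}\Big),$$
which is never worse than the upper bound in (1), up to constants.

## 4 Optimality of the Doubly Logarithmic Factor

We construct a family in which one sample reveals a constant fraction of the entropy under every prior, and yet $d$ samples never determine the hypothesis.

**The construction.** Let $q$ be a power of $2$ in $[16/\delta^2,32/\delta^2)$. Index the hypotheses by the homogeneous polynomials $\theta$ of degree $d$ in $\mathbb F_q[z_1,\dots,z_{2d}]$, including zero. They form a vector space of dimension $\binom{3d-1}d\le2^{3d-1}$. Since $q\le\delta^{-4}$, there are at most $\delta^{-2^{3d+1}}$ hypotheses.

In both families, a sample is the erasure symbol $\perp$ with probability $\delta$. Otherwise:

- in $\mathsf B$, the sample is $\theta$;
- in $\mathsf A$, the sample is $(\ell,\ \theta\bmod\ell)$, where $\ell$ is a uniformly random nonzero linear form.

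We need two algebraic facts. First, a nonzero polynomial of degree $d$ has at most $d$ linear factors up to scalars. So for $\theta\ne\theta'$,
$$\mathbb P_\ell(\theta\equiv\theta'\bmod\ell)\le d\,q^{1-2d}\le\delta.\tag{6}$$

Second, let $\ell_1,\dots,\ell_{2d}$ be a basis of the linear forms, and expand $\theta$ in monomials of this basis. Knowing $\theta\bmod\ell_i$ is equivalent to knowing the coefficients of the monomials that omit $\ell_i$. Each monomial omits at least $d$ basis elements. By Fact 2, every random polynomial $\Theta$ satisfies
$$d\,H(\Theta)\le\sum_{i=1}^{2d}H(\Theta\bmod\ell_i).\tag{7}$$

Fix a set $S$ of $K\ge2$ hypotheses. Call $\ell$ *bad for* $\theta\in S$ if more than a fraction $K^{-1/4}$ of $S$ is congruent to $\theta$ modulo $\ell$. Appendix B derives the following lemma from (6) and (7).

**Lemma 4 (Bad forms are rare).** For at least half of the $\theta\in S$, a random $\ell$ is bad for $\theta$ with probability at most $\delta$.

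*Proof of Theorem 3.* For $\mathsf B$, reporting the observed symbol has error at most $\delta$, so $n^*(\mathsf B)=1$.

For $\mathsf A$, let $\Theta$ be uniform and take at most $d$ samples. Some nonzero homogeneous polynomial of degree $d$ is divisible by all the observed forms. The posterior is therefore uniform on a coset of a nonzero subspace, and any test succeeds with probability at most $1/q$. Thus $n^*(\mathsf A)>d$.

It remains to compare the profiles. A sample of $\mathsf A$ can be generated from a sample of $\mathsf B$, so each entry for $\mathsf A$ is at most the corresponding entry for $\mathsf B$. For the reverse inequalities, write $a=\log(1/\delta)$ and fix $k\ge1$.

**Pairwise divergences.** At every order, the one-sample affinity of two distinct hypotheses equals $\delta$ in $\mathsf B$. By (6), it is at most $2\delta\le\delta^{3/4}$ in $\mathsf A$. By tensorisation, the divergences agree within a factor $4/3$.

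**Mutual information.** In $\mathsf B$, the information in $k$ samples is at most $H(\Theta)$. Averaging (7) over a uniformly random ordered basis gives $\mathbb E_\ell H(\Theta\bmod\ell)\ge H(\Theta)/2$. So one sample of $\mathsf A$ already carries information at least $(1-\delta)H(\Theta)/2\ge H(\Theta)/3$.

**Rényi radii.** Fix $S$ of size $K\ge2$ and $\lambda\in(0,1)$, and put $\rho=\bar\lambda/\lambda$. For $\mathsf B$, use as the reference either the uniform mixture of the $K$ product distributions or the point mass at $(\perp,\dots,\perp)$. These show that the $k$-sample radius is at most
$$\min\{\log K,\ ka/\rho\}.\tag{8}$$

For $\mathsf A$, let $\bar P=\frac1K\sum_{\theta\in S}P_\theta^{\otimes k}$, and let $W$ be the fraction of $S$ consistent with the $k$ samples. On the support of $P_\theta^{\otimes k}$ we have $\bar P/P_\theta^{\otimes k}=W$. For any distribution $Q$ on $k$-tuples, Hölder's inequality gives
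$$\beta_\lambda(P_\theta^{\otimes k},Q)=\mathbb E_\theta\big[(Q/\bar P)^{\bar\lambda}W^{\bar\lambda}\big]\le\big(\mathbb E_\theta[Q/\bar P]\big)^{\bar\lambda}\big(\mathbb E_\theta[W^\rho]\big)^\lambda.$$
The average of $\mathbb E_\theta[Q/\bar P]$ over $\theta\in S$ is at most $1$. Taking logarithms, averaging and applying Jensen's inequality, we obtain
$$\max_{\theta\in S}D_\lambda(P_\theta^{\otimes k}\|Q)\ge\frac1{\rho K}\sum_{\theta\in S}\log\frac1{\mathbb E_\theta[W^\rho]}.\tag{9}$$

Every summand in (9) is nonnegative. Let $\theta$ be one of the hypotheses given by Lemma 4. The event $W>K^{-1/4}$ requires each sample to be erased or to use a bad form, so it has probability at most $\xi=(2\delta)^k$. The summand for $\theta$ is then at least $\varphi(\frac\rho4\log K)$, where
$$\varphi(x)=-\log\big(\xi+(1-\xi)e^{-x}\big).$$
This function is concave and increasing, with $\varphi(0)=0$ and $\varphi(ka)\ge k(a-\log3)\ge0.6\,ka$. Hence $\varphi(x)\ge0.6\min\{x,ka\}$. The right side of (9) is therefore at least
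$$\frac{0.3}\rho\min\Big\{\frac\rho4\log K,\ ka\Big\}\ge\frac1{14}\min\{\log K,\ ka/\rho\}.$$
Together with (8), this shows that the profiles agree within a factor $14$.

**Stable formulas.** Given $M$, take the largest $d\ge2$ with $\delta^{-2^{3d+1}}\le M$. If there is none, then $r(M,\delta)\le8$ and the claim follows from $G\ge1$. Otherwise $r(M,\delta)\le3d+5$, and
$$d<n^*(\mathsf A)\le G\,\Phi(\mathsf A)\lesssim G\,\Phi(\mathsf B)\le G\,n^*(\mathsf B)=G.\qquad∎$$

## 5 Conclusion

The binary formula of [KPJ25], applied to pairs of hypotheses and to subsets sharing a reference distribution, determines the sample complexity of $M$-ary testing within a factor $O(\log\log M)$. It determines the sample complexity of list shortening within a constant factor.

We do not obtain a constant-factor formula for $n^*$. Theorem 3 shows that such a formula would need finer data than constant-factor estimates of the information profile. We also make no claim that (2) can be evaluated efficiently. Finally, the question of [CDL+25] remains open for non-commuting quantum states, because the reweighting in Lemma 2 acts on a classical observation.

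## Appendix A: Proofs for Section 3

### A.1 Reduction to Full Support

A test may replace each sample, independently with probability $\eta>0$, by a uniform point of $\mathcal X$. The hypotheses become the compact convex sets $\mathcal P_\theta^\eta=(1-\eta)\mathcal P_\theta+\eta\,\mathrm{Unif}(\mathcal X)$, whose members have full support. Let $N_\eta$ be the value of (2) for these sets.

Only finitely many orders occur in (2). For each of them, uniform continuity of $\beta_\lambda$ shows that the affinities converge as $\eta\downarrow0$, uniformly in $Q$. The map $b\mapsto m/\log(1/b)$ is continuous from $[0,1]$ to $[0,\infty]$, so $N_\eta\to N$. A bound $n^*\le CN_\eta$ for all $\eta>0$ therefore implies $n^*\le CN$. The same holds for $n^*_{\rm list}$.

### A.2 Proof of Lemma 3

Fix distinct $i,j\in L$, and let $\lambda=\lambda(\delta_i,\delta_j)$. Let $(P_i,P_j)$ attain $b=\beta_\lambda(\mathcal P_i,\mathcal P_j)$, and put $f=P_i/P_j$. As in Lemma 2, first-order optimality gives
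$$\mathbb E_P[f^{-\bar\lambda}]\le b\ \ \text{for }P\in\mathcal P_i,\qquad\mathbb E_P[f^\lambda]\le b\ \ \text{for }P\in\mathcal P_j.$$
For $n\ge2uN$, the definition of $N$ gives $b^n\le e^{-2um}=\delta_i^{u\lambda}\delta_j^{u\bar\lambda}$.

Define $\tau$ by $b^n\tau^{\bar\lambda}=\delta_i^u$. Declare $i$ the winner if $\prod_tf(X_t)\ge\tau$, and $j$ otherwise. By Markov's inequality, the error under $i$ is at most $b^n\tau^{\bar\lambda}=\delta_i^u$. The error under $j$ is at most
$$b^n\tau^{-\lambda}=\big(b^n\delta_i^{-u\lambda}\big)^{1/\bar\lambda}\le\delta_j^u.$$
Run one such test for every unordered pair in $L$ on the same samples. Output the hypothesis that wins all its tests if there is one, and an arbitrary hypothesis otherwise. A union bound over the opponents of $\theta$ completes the proof. ∎

### A.3 Proofs of the Corollaries

*Proof of Corollary 1.* Theorem 1 gives $n^*\gtrsim1/D_{\min}$. For $|S|\ge16$, Fano's inequality gives
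$$n^*I(S)\ge\tfrac{15}{16}\log|S|-\log2\ge\tfrac{11}{16}\log|S|.$$
Hence $n^*\gtrsim F$. For the upper bound, by Theorem 1 and (3) it suffices to prove $I(S)\le598\,R_\lambda(S)$ for $\lambda=\lambda_S$.

Let $K=|S|\ge16$, so that $\bar\lambda\le1/2$ and $K^{\bar\lambda}=16^\lambda\le16$. Define
$$\psi(p,v)=p\log(p/v)-p+v,\qquad g(p,v)=\frac{\lambda p+\bar\lambda v-p^\lambda v^{\bar\lambda}}{\bar\lambda}.$$
Both functions and their $p$-derivatives vanish at $p=v$. Their second $p$-derivatives are $1/p$ and $\lambda(v/p)^{\bar\lambda}/p$ respectively. Since $(2K)^{\bar\lambda}/\lambda\le46$,
$$\psi(p,v)\le46\,g(p,v)\qquad\text{for }0\le p\le2Kv.\tag{10}$$

Fix $Q$ and $x$. Write $p_\theta=P_\theta(x)$ and $v=Q(x)$. Let $\langle\cdot\rangle$ denote the average over $\theta\in S$, and let $\bar p=\langle p_\theta\rangle$, so that $p_\theta\le K\bar p$. We claim that
$$\langle\psi(p_\theta,\bar p)\rangle\le598\,\langle g(p_\theta,v)\rangle.\tag{11}$$
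This is trivial when $\bar p=0$, so assume $\bar p>0$.

**Case 1: $v\ge\bar p/2$.** The function $w\mapsto\langle\psi(p_\theta,w)\rangle$ is minimised at $w=\bar p$, so (11) follows from (10).

**Case 2: $v<\bar p/2$.** The function $g$ is convex in $p$, and $g(\bar p,\cdot)$ decreases on $[0,\bar p]$. Therefore
$$\langle g(p_\theta,v)\rangle\ge g(\bar p,\bar p/2)=\bar p\Big(\frac{1-2^{-\bar\lambda}}{\bar\lambda}-\frac12\Big)\ge\bar p\Big(\frac32-\sqrt2\Big)\ge\frac{\bar p}{12}.$$
Also $g(p,\bar p)\le g(p,v)+\bar p$ for all $p\ge0$. Hence $\langle g(p_\theta,\bar p)\rangle\le13\langle g(p_\theta,v)\rangle$. Applying (10) with $\bar p$ in place of $v$ gives (11).

Summing (11) over $x$ yields
$$I(S)\le598\,\Big\langle\frac{1-\beta_\lambda(P_\theta,Q)}{\bar\lambda}\Big\rangle\le598\max_{\theta\in S}D_\lambda(P_\theta\|Q).$$
Minimising over $Q$ completes the proof. ∎

*Proof of Corollary 2.* Take a term that attains the maximum in (2). For each hypothesis involved in that term, choose $P_\theta$ attaining the corresponding affinity. Choose the other $P_\theta$ arbitrarily. The value of (2) for this simple family is at least $N$, so its sample complexity is at least $N/2$. Now apply the upper bound of Theorem 1 to the convex family. ∎

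*Proof of Corollary 3.* For the upper bound, apply Theorem 1 to any feasible $U$ and $(\delta_\theta)$; if $|U|=1$, output its only element. The Bayes error is at most $\pi(U^c)+\sum_{\theta\in U}\pi_\theta\delta_\theta\le\epsilon$.

For the lower bound, take a test with Bayes error at most $\epsilon/17$, and let $\alpha_\theta$ be its worst-case error under hypothesis $\theta$. The set $U=\{\theta:\alpha_\theta\le1/16\}$ is nonempty. For $\theta\in U$, put $\delta_\theta=\max\{\alpha_\theta,\epsilon/17\}$. Then
$$\pi(U^c)+\sum_{\theta\in U}\pi_\theta\delta_\theta\le16\sum_\theta\pi_\theta\alpha_\theta+\frac\epsilon{17}\le\epsilon.$$
The test identifies each $\theta\in U$ with error at most $\delta_\theta$. By the lower bound of Theorem 1, it uses at least $N(\pi,\epsilon)/2$ samples. ∎

## Appendix B: Proofs for Section 4

*Proof of Lemma 4.* Let $p_\theta$ be the probability that $\ell$ is bad for $\theta$, and let $\bar p$ be the average of $p_\theta$ over $S$. We show that $\bar p\le2q^{-1/2}\le\delta/2$. The lemma then follows from Markov's inequality.

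**Case 1: $K\le q^{2d}$.** Let $w$ be the fraction of $S$ congruent to $\theta$ modulo $\ell$. The variable $w-1/K$ is nonnegative, and by (6) its mean is at most $dq^{1-2d}$. Since $K\ge2$, we have $K^{-1/4}-K^{-1}\ge K^{-1/4}/3$. Markov's inequality gives
$$p_\theta\le3d\,q^{1-2d}K^{1/4}\le3d\,q^{1-3d/2}\le1/q,$$
where the last step uses $d\ge2$ and $q\ge4096$.

**Case 2: $K>q^{2d}$.** Fix a basis $\ell_1,\dots,\ell_{2d}$, and let $V$ be the set of $\theta\in S$ for which all these forms are bad. For each $i$, at most $K^{1/4}$ residue classes modulo $\ell_i$ contain more than a fraction $K^{-1/4}$ of $S$. If $V$ is nonempty, apply (7) with $\Theta$ uniform on $V$. This gives $d\log|V|\le2d\log K^{1/4}$, so $|V|\le\sqrt K$.

Now draw $\ell_1,\dots,\ell_{2d}$ independently. A random nonzero form lies in a given proper subspace with probability at most $1/q$. Revealing the forms one at a time, the probability that they form a basis and are all bad for $\theta$ is at least $(p_\theta-1/q)_+^{2d}$. Summing over $\theta\in S$ and using Jensen's inequality,
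$$K\,(\bar p-1/q)_+^{2d}\le\sum_{\theta\in S}(p_\theta-1/q)_+^{2d}\le\sqrt K.$$
Thus $\bar p\le1/q+K^{-1/(4d)}\le2q^{-1/2}$. ∎
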